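\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\mathbb S^d}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
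\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dxt}{\,\mathrm dx\,\mathrm dt}
\newcommand{\dW}{\,\mathrm dW}

\begin{document}

\begin{center}
{\Large Existence theory for stochastic power law fluids\\ with arbitrary exponent $p>1$}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:}
We study the system
$$\dd v=\big(\Div S(\ep(v))-\Div(v\otimes v)-\nabla\pi+f\big)\dt+\Phi(v)\dW,\qquad \Div v=0,$$
with $S(\ep)=(1+|\ep|)^{p-2}\ep$, nonlinear multiplicative noise and no-slip conditions in a bounded open set $G\subset\R^d$. Martingale weak solutions in the energy class were known to exist for $p>\frac{2d+2}{d+2}$. We show that they exist for every $p>1$ and all data with finite second moments. For $p>\frac{2d}{d+2}$ our solutions satisfy the energy inequality pathwise. The proof uses a parabolic div-curl estimate in place of the Lipschitz truncation. For $1<p\leq\frac{2d}{d+2}$ we use convex integration to obtain infinitely many probabilistically strong solutions with continuous paths in $L^2$. For these no energy inequality is claimed.

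\medskip
\noindent\textbf{Keywords:} Non-Newtonian fluids, martingale solution, multiplicative noise, div-curl lemma, convex integration

\section{Introduction}

Let $G\subset\R^d$, $d\geq2$, be a nonempty bounded open set and $Q:=(0,T)\times G$. The velocity $v$ and the pressure $\pi$ of an incompressible fluid of unit density, which adheres to the walls of $G$ and is driven by a force $f$, obey
\begin{equation}\label{det}
\partial_tv+\Div(v\otimes v)+\nabla\pi=\Div S+f,\qquad \Div v=0,\qquad v|_{\partial G}=0,\qquad v(0)=v_0 .
\end{equation}
For a power law fluid the viscous stress depends on $\ep(v)=\frac12(\nabla v+\nabla v^T)$ through
\begin{equation}\label{law}
S=S(\ep(v))=(1+|\ep(v)|)^{p-2}\ep(v),\qquad 1<p<\infty .
\end{equation}
The choice $p=2$ gives the Navier--Stokes equations, and $p<2$ describes shear thinning. The energy balance suggests looking for solutions in the \emph{energy class} $L^\infty(0,T;L^2(G))\cap L^p(0,T;W^{1,p}_{0,\Div}(G))$.

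The smaller $p$ is, the harder it is to find such solutions. Ladyzhenskaya \cite{La} and Lions \cite{Li} treated $p\geq\frac{3d+2}{d+2}$ by monotonicity. Wolf \cite{Wo} reached $p>\frac{2d+2}{d+2}$ with the $L^\infty$-truncation. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} (see also \cite{BDS}) used a parabolic Lipschitz truncation to cover
$$p>p_*:=\frac{2d}{d+2},$$
the range in which $W^{1,p}_0(G)$ embeds compactly into $L^2(G)$. On the torus, Burczak, Modena and Sz\'ekelyhidi \cite{BMS} went below this threshold by convex integration. They obtained non-unique Leray--Hopf solutions for certain data if $p<p_*$. For arbitrary data in $L^2$ they obtained distributional solutions with $\nabla v\in L^r$, $r<p_*$, which attain the datum weakly in $L^2$.

This paper is about the randomly forced system
\begin{equation}\label{spde}
\begin{cases}
\dd v=\big(\Div S(\ep(v))-\Div(v\otimes v)-\nabla\pi+f\big)\dt+\Phi(v)\dW&\text{in }Q,\\
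\Div v=0&\text{in }Q,\\
v=0&\text{on }(0,T)\times\partial G,\\
v(0)=v_0&\text{in }G,
\end{cases}
\end{equation}
where $W$ is a cylindrical Wiener process and $\Phi$ is a Lipschitz continuous superposition operator. The theory for $p=2$ goes back to \cite{BT,FG}. Terasawa and Yoshida \cite{TY} studied power law fluids on the torus with additive noise. Breit \cite{Br} constructed martingale weak solutions of \eqref{spde} in Lipschitz domains for $p>\frac{2d+2}{d+2}$, which means $p>\frac85$ if $d=3$. His result was extended to more general stress tensors, under the same restriction on $p$, in \cite{TWW}. It was left open in \cite{Br} whether one can reach $p>p_*$. The obstacle is that the Lipschitz truncation is nonlocal in time and so does not combine with It\^o's formula.

The results for smaller $p$ that we know of concern additive noise on the torus. L\"u and Zhu \cite{LZ} constructed probabilistically strong solutions for $d\geq 3$ and $1<p<\frac{3d+2}{d+2}$. They need additional regularity of the datum and of the noise. Their solutions are shown to lie in $L^r(0,T;L^2)$ for $r<\infty$, but not in the energy class. Berkemeier \cite{Be} constructed ergodic Leray--Hopf solutions for $p<p_*$, for which the initial law is not prescribed.

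We remove the restriction on $p$ from the theorem of \cite{Br}. With the same notion of solution, \eqref{spde} is solvable for \emph{every} $p>1$; see Theorem \ref{thm:main}. We also dispense with the regularity of $\partial G$ and with the higher moments of the data. For $p>p_*$ the solutions satisfy the energy inequality, so the stochastic theory now covers the range of \cite{DRW}. For $p\leq p_*$, including the endpoint, they belong to the energy class and obey the usual a priori bound, but we do not obtain the energy inequality.

We proceed as follows. Section 2 contains the setting and the main theorem. In Section 3 we remove the pressure locally and prove a deterministic div-curl estimate, using only the linear heat equation. In Section 4 we study several monotone stochastic equations. One of them converts a small stochastic integral into a small velocity and a small stress. In Section 5 this allows us to identify the nonlinear stress path by path when $p>p_*$. In Section 6 we treat $p\leq p_*$ by an iteration which adds, at each stage, one small and fast moving slender body of fluid. Its effect on the noise is absorbed by a strongly damped Ornstein--Uhlenbeck process. The origins of the ideas we borrow are given where they are used.

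\section{Probability framework \& main theorem}

We write $\|\cdot\|_q$ for the $L^q$-norm in space, $(\cdot,\cdot)$ for the spatial $L^2$-pairing and $\Sym$ for the symmetric matrices. Functions on $G$ are extended by zero. Let $H$, $W^{1,p}_{0,\Div}(G)$ and $V$ be the closures of the solenoidal test functions $C^\infty_{0,\Div}(G)$ with respect to $\|u\|_2$, $\|\nabla u\|_p$ and $\|u\|_V:=\|u\|_2+\|\nabla u\|_p$, respectively. We fix an orthonormal basis $(\psi_j)\subset C^\infty_{0,\Div}(G)$ of $H$. The orthogonal projections of $L^2(G)$ onto $H$ and onto $\mathrm{span}\{\psi_1,\dots,\psi_N\}$ are called $P$ and $\Pi_N$. The inequalities of Korn and Poincar\'e hold in $W^{1,p}_0(G)$ without any assumption on $\partial G$.

For $A,B\in\Sym$ the tensor \eqref{law} satisfies the standard inequalities
\begin{equation}\label{S1}
\begin{aligned}
(S(A)-S(B)):(A-B)&\geq c^{-1}(1+|A|+|B|)^{p-2}|A-B|^2,\\
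|S(A)-S(B)|&\leq c\,(1+|A|+|B|)^{p-2}|A-B| .
\end{aligned}
\end{equation}
In particular
\begin{gather}
(S(A+B)-S(A)):B\geq c^{-1}|B|^p-c\,(1+|A|^p),\label{S2}\\
|S(A)|\leq|A|,\qquad |S(A)-S(B)|\leq c\,|A-B|^{p-1}\qquad\text{if }p\leq2.\label{S3}
\end{gather}

A stochastic basis $(\Omega,\F,(\F_t),\p)$ always has a complete, right-continuous filtration. Let $U$ be a Hilbert space with orthonormal basis $(e_k)_{k\in\N}$ and $W=\sum_k\beta_ke_k$ a cylindrical $(\F_t)$-Wiener process. We identify $W$ with the random element $(\beta_k)$ of the Polish space $C([0,T])^\N$. Spaces of Hilbert--Schmidt operators are denoted by $L_2(U,\cdot)$ and their norm by $\|\cdot\|_{L_2}$. The noise coefficient is given by $\Phi(v)e_k=g_k(v(\cdot))$, where $g_k\in C^1(\R^d;\R^d)$ and
\begin{equation}\label{noise}
\sum_k|g_k(0)|^2\leq L,\qquad \sum_k|\nabla g_k(\xi)|^2\leq L\quad\text{for all }\xi\in\R^d .
\end{equation}
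Thus $g=(g_k):\R^d\to\ell^2$ and $\Phi:L^2(G)\to L_2(U,L^2(G))$ are Lipschitz continuous.

For vector valued distributions we write $h_1\simeq h_2$ if they agree on $C^\infty_{0,\Div}(G)$. An equation $\dd v=(\Div K+h)\dt+\Psi\dW$ always means that, for all $\varphi\in C^\infty_{0,\Div}(G)$, almost surely
\begin{equation}\label{weak}
(v(t),\varphi)=(v(0),\varphi)+\int_0^t\big((h,\varphi)-(K,\nabla\varphi)\big)\ds+\int_0^t(\varphi,\Psi\dW),\qquad t\in[0,T].
\end{equation}
The following notion of solution is that of \cite{Br}.

\begin{definition}[Solution]\label{def}
Let $\Lambda_0$ and $\Lambda_f$ be Borel probability measures on $H$ and $L^2(Q)$. A \emph{martingale weak solution} of \eqref{spde} with these data consists of
\begin{itemize}
\item[(a)] a stochastic basis and a cylindrical Wiener process $W$ on it;
\item[(b)] $v_0\in L^2(\Omega,\F_0;H)$ with law $\Lambda_0$, and a progressively measurable $f\in L^2(\Omega;L^2(Q))$ with law $\Lambda_f$;
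\item[(c)] a progressively measurable process
$$v\in L^2(\Omega;L^\infty(0,T;L^2(G)))\cap L^p(\Omega;L^p(0,T;W^{1,p}_{0,\Div}(G)))$$
with $v(0)=v_0$ such that, in the sense of \eqref{weak},
$$\dd v=\big(\Div(S(\ep(v))-v\otimes v)+f\big)\dt+\Phi(v)\dW .$$
\end{itemize}
\end{definition}

\begin{theorem}[Existence]\label{thm:main}
Let $G\subset\R^d$, $d\geq2$, be bounded and open, and let $1<p<\infty$. Assume \eqref{law}, \eqref{noise} and
\begin{equation}\label{data}
\mathcal E:=1+\int_H\|u\|_2^2\,\dd\Lambda_0(u)+\int_{L^2(Q)}\|h\|_{L^2(Q)}^2\,\dd\Lambda_f(h)<\infty .
\end{equation}
Then \eqref{spde} has a martingale weak solution with
\begin{equation}\label{bound}
\E\Big[\sup_{t\in[0,T]}\|v(t)\|_2^2+\int_Q|\nabla v|^p\dxt\Big]\leq c\,\mathcal E,\qquad c=c(d,p,G,T,L).
\end{equation}
More precisely, the following holds.
\begin{itemize}
\item[a)] If $p>\frac{2d}{d+2}$, the solution can be chosen such that almost every path is weakly continuous in $H$ and satisfies
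\begin{equation}\label{energy}
\begin{aligned}
\tfrac12\|v(t)\|_2^2+\int_s^t(S(\ep(v)),\ep(v))\,\dd\tau\leq{}&\tfrac12\|v(s)\|_2^2+\int_s^t(v,\Phi(v)\dW)\\
&+\int_s^t\Big((f,v)+\tfrac12\|P\Phi(v)\|_{L_2}^2\Big)\dd\tau
\end{aligned}
\end{equation}
for $s=0$ and almost every $s\in(0,T)$, and for all $t\in[s,T]$.
\item[b)] If $1<p\leq\frac{2d}{d+2}$, the objects in (a) and (b) of Definition \ref{def} can be prescribed arbitrarily. For each such choice there are infinitely many solutions $v$ which satisfy \eqref{bound} and have paths in $C([0,T];H)$.
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item In \cite{Br} it is assumed that $p>\frac{2d+2}{d+2}$, that $G$ is Lipschitz, and that the data have moments of order $\frac{d+2}{d}\max\{2,p\}$. The noise has to satisfy in addition $\sum_k|g_k(\xi)|+\sup_kk|g_k(\xi)|\leq c(1+|\xi|)$. None of this is needed here. Condition \eqref{data} is necessary, by Definition \ref{def} (b).
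\item For $d=2$, part a) covers all $p>1$. For $d=3$, part a) covers $p>\frac65$ and part b) covers $1<p\leq\frac65$.
\item The proof of a) uses only continuity, strict monotonicity, $p$-growth and $p$-coercivity of $S$, and Lipschitz continuity of $\Phi:H\to L_2(U,L^2(G))$.
\item We do not know whether solutions satisfying \eqref{energy} exist for all data when $p\leq p_*$. At $p=p_*$ we are not aware of an earlier existence result in the energy class for arbitrary data, even for $\Phi=0$.
\end{itemize}
\end{remark}

\section{Local pressure and a div-curl estimate}

This section is deterministic. We begin with an explicit substitute for the local pressure decomposition of \cite{Wo}. Let $\kappa\in C_0^\infty(B_1)$ be radial and nonnegative with integral one, and let $\kappa_\rho=\rho^{-d}\kappa(\cdot/\rho)$. Let $\Gamma$ be the Newtonian kernel, $\Delta\Gamma=\delta_0$. The even function $\Gamma_\rho:=\Gamma-\kappa_\rho*\Gamma$ is supported in $B_\rho$ by the mean value property, and $\|\nabla\Gamma_\rho\|_1=c\rho$ by scaling. For vector fields $h$ on $\R^d$ we set
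$$\LL_\rho h:=(\Delta-\nabla\Div)(\Gamma_\rho*h)=h-\kappa_\rho*h-\nabla\Div(\Gamma_\rho*h).$$
The field $\LL_\rho h$ is solenoidal and is supported in the $\rho$-neighbourhood of the support of $h$. We have $\nabla^2\Gamma_\rho*h=(\delta_0-\kappa_\rho)*\nabla^2\Delta^{-1}h$. Hence $h\mapsto\nabla^2\Gamma_\rho*h$ and $\LL_\rho$ are bounded on $L^q(\R^d)$, $1<q<\infty$, uniformly in $\rho$. They commute with derivatives, and
\begin{gather}
\LL_\rho h\simeq h-\kappa_\rho*h\simeq\Div\big(2\ep(\Gamma_\rho*h)\big),\label{L1}\\
\|\LL_\rho h-h\|_2\leq\|\kappa_\rho\|_2\|h\|_1+2\|\nabla\Delta^{-1}\Div h\|_2 .\label{L2}
\end{gather}
We also use $\A h:=2\ep(\Gamma*h)|_G$. Since $\nabla\Gamma$ is locally integrable,
\begin{equation}\label{anti}
\A:L^q(G;\R^d)\to L^q(G;\Sym)\text{ is bounded for }1\leq q<\infty,\qquad \Div\A h\simeq h .
\end{equation}

For $a>0$ let $\mathcal T_ah(t)=\int_0^te^{a(t-s)\Delta}h(s)\ds$ on $\Sigma:=(0,T)\times\R^d$. Maximal regularity for the heat equation \cite[Ch.~IV]{LSU} and a rescaling of time give
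\begin{equation}\label{heat1}
\|\nabla\mathcal T_a\Div F\|_{L^q(\Sigma)}\leq c(d,q)\,a^{-1}\|F\|_{L^q(\Sigma)},\qquad1<q<\infty .
\end{equation}
Moreover, if the functions $h_m$ are supported in a fixed bounded set, then
\begin{equation}\label{heat2}
h_m\rightharpoonup0\text{ in }L^q(\Sigma)\quad\Longrightarrow\quad\nabla\mathcal T_ah_m\to0\text{ in }L^q(\Sigma).
\end{equation}
Indeed, on $\Sigma$ the operator $\nabla\mathcal T_a$ is the convolution with a kernel in $L^1(\R^{1+d})$, and this kernel can be approximated in $L^1$ by test functions.

The next theorem yields the information which is obtained in \cite{DRW,BDS} from the Lipschitz truncation. We truncate gradient and flux directly and correct the result by a linear operator. For stationary problems this idea is familiar from \cite{FM}; see \cite{CDM} for a related div-curl lemma. The pigeonhole choice of the level and the scaling $a=\lambda^{p-2}$ are taken from \cite{DMS,DRW}.

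\begin{theorem}\label{thm:dc}
Let $p,\sigma\in(1,\infty)$. Let $(u_m)$ be solenoidal and bounded in $L^p(0,T;W^{1,p}(G))$, and suppose
$$u_m\to0\text{ in }L^p(Q),\qquad B_m\rightharpoonup0\text{ in }L^{p'}(Q),\qquad F_m\to0\text{ in }L^\sigma(Q).$$
Assume that for all $\varphi\in C^\infty_{0,\Div}(G)$
\begin{equation}\label{dceq}
\tfrac{\dd}{\dd t}(u_m,\varphi)=-(B_m+F_m,\nabla\varphi)\quad\text{in }\mathcal D'(0,T).
\end{equation}
Then for each $\zeta\in C_0^\infty(Q)$ there are a constant $C$ and measurable sets $E_{m,k}\subset Q$, $m,k\in\N$, such that
$$|Q\setminus E_{m,k}|\leq C2^{-k},\qquad\limsup_{m\to\infty}\int_{E_{m,k}}\zeta^2B_m:\nabla u_m\dxt\leq Ck^{-1/\max\{p,p'\}} .$$
\end{theorem}

\begin{proof}
We may assume $\sigma<\min\{p,p'\}$. Fix $r>\max\{p,p'\}$ and $\gamma>0$ such that $\frac\sigma p,\frac\sigma{p'}\leq1-\gamma$ and $\frac rp,\frac r{p'}\geq1+\gamma$.

\emph{Localization.} Choose $\rho$ such that $\zeta$ is supported in $(0,T)\times G_\rho$, where $G_\rho=\{x\in G:\dist(x,\partial G)>\rho\}$. For a matrix field $K$ put $\widehat K:=K-(\Div\Div\Gamma_\rho*K)I$, and let $K_m:=B_m+F_m$. Testing \eqref{dceq} with $\LL_\rho\varphi$, where $\varphi\in C_0^\infty(G_\rho;\R^d)$ is arbitrary, gives
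$$\partial_t(u_m-\kappa_\rho*u_m)=\Div\widehat K_m-\Div(\kappa_\rho*K_m)\quad\text{in }\mathcal D'((0,T)\times G_\rho).$$
Set $\tilde u_m:=\zeta(u_m-\kappa_\rho*u_m)$, $X_m:=\zeta\nabla u_m$ and $Y_m:=\zeta\widehat B_m$. Then
$$\partial_t\tilde u_m=\Div(Y_m+\zeta\widehat F_m)+h_m\quad\text{in }\mathcal D'(\R^{1+d}),$$
where
$$h_m=\partial_t\zeta\,(u_m-\kappa_\rho*u_m)-\widehat K_m\nabla\zeta-\zeta\Div(\kappa_\rho*K_m)\rightharpoonup0\quad\text{in }L^\sigma(\Sigma).$$
Both $\zeta\widehat F_m$ and $\nabla\tilde u_m-X_m$ tend to zero in $L^\sigma(\Sigma)$. As $\tilde u_m$ has compact support in $\Sigma$, we have $\tilde u_m=\mathcal T_a(\partial_t-a\Delta)\tilde u_m$. So \eqref{heat1} and \eqref{heat2} yield, for each fixed $a>0$,
\begin{equation}\label{rep}
X_m-\nabla\mathcal T_a\Div(Y_m-aX_m)\to0\quad\text{in }L^\sigma(\Sigma).
\end{equation}
Since $\Div u_m=0$, we also have $Y_m:X_m=\zeta^2B_m:\nabla u_m$.

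\emph{Truncation.} The functions $e_m:=|X_m|^p+|Y_m|^{p'}$ are bounded in $L^1(\Sigma)$. Summing two geometric series shows that
\begin{equation}\label{omega}
\omega_{m,j}:=\int_{\{e_m>0\}}e_m\min\Big\{\frac{e_m}{2^j},\frac{2^j}{e_m}\Big\}^\gamma\dxt\qquad\text{satisfies}\qquad\sup_m\sum_{j\in\N}\omega_{m,j}\leq C .
\end{equation}
Fix $j$ and put $\lambda:=2^{j/p}$, $a:=\lambda^{p-2}$ and $s_m:=\lambda^{-p}e_m$. Since $a\lambda=\lambda^{p/p'}$,
\begin{equation}\label{pt}
\frac{|X_m|}{\lambda}+\frac{|Y_m|}{a\lambda}\leq s_m^{1/p}+s_m^{1/p'} .
\end{equation}
Let $X_m'$, $Y_m'$ be the products of $X_m$, $Y_m$ with the indicator function of $\{s_m\leq1\}$, and let $X_m''=X_m-X_m'$, $Y_m''=Y_m-Y_m'$. Define
$$w_m:=\mathcal T_a\Div(Y_m'-aX_m'),\qquad D_m:=\nabla w_m-X_m' .$$
Below, $o(1)$ refers to $m\to\infty$ with $j$ fixed, and the constants do not depend on $m$ or $j$. By \eqref{rep},
$$D_m=X_m''-\nabla\mathcal T_a\Div(Y_m''-aX_m'')+o(1)\quad\text{in }L^\sigma(\Sigma).$$
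We estimate the first expression for $D_m$ in $L^r$ and the second in $L^\sigma$. By \eqref{heat1} and \eqref{pt},
$$\int_\Sigma\Big|\frac{D_m}\lambda\Big|^r+\Big|\frac{D_m}\lambda\Big|^\sigma\leq c\int_{\{s_m\leq1\}}s_m^{1+\gamma}+c\int_{\{s_m>1\}}s_m^{1-\gamma}+o(1)=c\lambda^{-p}\omega_{m,j}+o(1).$$
Both $p$ and $p'$ lie between $\sigma$ and $r$, and $(a\lambda)^{p'}=\lambda^p$. Therefore
\begin{equation}\label{Dm}
\int_\Sigma|D_m|^p+|aD_m|^{p'}\dxt\leq c\,\omega_{m,j}+o(1).
\end{equation}

\emph{Energy identity.} The fields $X_m'$ and $Y_m'$ belong to $L^2(\Sigma)$, and $\partial_tw_m=\Div(Y_m'+aD_m)$ with $w_m(0)=0$. Hence
$$\int_\Sigma(Y_m'+aD_m):(X_m'+D_m)\dxt=-\tfrac12\|w_m(T)\|_2^2\leq0 .$$
We drop the nonnegative term $a|D_m|^2$ and use H\"older's inequality and \eqref{Dm}. This gives
$$\int_{\{e_m\leq2^j\}}Y_m:X_m\leq\|Y_m\|_{L^{p'}}\|D_m\|_{L^p}+\|X_m\|_{L^p}\|aD_m\|_{L^{p'}}\leq C\big(\omega_{m,j}^{1/p}+\omega_{m,j}^{1/p'}\big)+o(1).$$
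By \eqref{omega} there is $j(m,k)\in\{k,\dots,2k-1\}$ with $\omega_{m,j(m,k)}\leq C/k$. Set $E_{m,k}:=Q\cap\{e_m\leq2^{j(m,k)}\}$. The first assertion is Chebyshev's inequality. The second follows because only finitely many $j$ occur for fixed $k$.
\end{proof}

\begin{corollary}\label{cor:dc}
Let $v_m$, $v$, $z_m$ be solenoidal, with $v_m\rightharpoonup v$ and $z_m\to0$ in $L^p(0,T;W^{1,p}(G))$. Assume $v_m\to v$ in $L^p(Q)$ and $S(\ep(v_m))\rightharpoonup\tilde S$ in $L^{p'}(Q)$. Suppose that \eqref{dceq} holds with
$$u_m=v_m-v-z_m,\qquad B_m=S(\ep(v_m))-\tilde S$$
and with $F_m\to0$ in $L^\sigma(Q)$ for some $\sigma>1$. Then $\ep(v_m)\to\ep(v)$ in measure, and $\tilde S=S(\ep(v))$.
\end{corollary}

\begin{proof}
With $\Theta:=\tilde S-S(\ep(v))$ we have
$$0\leq\mathcal D_m:=\big(S(\ep(v_m))-S(\ep(v))\big):\ep(v_m-v)=B_m:\nabla u_m+B_m:\nabla z_m+\Theta:\nabla(v_m-v).$$
The second term tends to zero in $L^1(Q)$, and $\int_Q\zeta^2\Theta:\nabla(v_m-v)\to0$. Theorem \ref{thm:dc} therefore gives
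$$\limsup_m\int_{E_{m,k}}\zeta^2\mathcal D_m\dxt\leq Ck^{-1/\max\{p,p'\}}+C\sup_m\|\Theta\|_{L^{p'}(Q\setminus E_{m,k})}.$$
The right-hand side and $\sup_m|Q\setminus E_{m,k}|$ vanish as $k\to\infty$. As $\zeta$ is arbitrary, $\mathcal D_m\to0$ in measure on $Q$. For $|B|\geq\delta>0$, strict monotonicity gives
$$(S(A+B)-S(A)):B\geq\min_{|B'|=\delta}(S(A+B')-S(A)):B'>0 .$$
So $\ep(v_m)\to\ep(v)$ a.e.\ along every subsequence for which $\mathcal D_m\to0$ a.e. This proves the convergence in measure, which in turn identifies $\tilde S$.
\end{proof}

\section{The approximated systems}

Fix a stochastic basis and a cylindrical Wiener process $W$. Let $\X$ be the Banach space of adapted processes with paths in $C([0,T];H)\cap L^p(0,T;V)$ and finite norm
$$\|v\|_\X:=\Big(\E\sup_t\|v(t)\|_2^2\Big)^{1/2}+\Big(\E\int_Q|\nabla v|^p\dxt\Big)^{1/p}.$$
We use the following result of Krylov and Rozovskii \cite{KR} for the triple $V\subset H\subset V^*$; see \cite[Thms.~4.2.4 and 4.2.5]{PR}.

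\begin{theorem}\label{thm:KR}
Let $A$ and $B$ be progressively measurable maps from $[0,T]\times V\times\Omega$ to $V^*$ and $L_2(U,H)$, respectively, with $A$ continuous in $u\in V$. Assume that for a constant $C>0$, an adapted $0\leq k\in L^1(\Omega\times(0,T))$ and all $u,w\in V$
\begin{align*}
2\langle A(u)-A(w),u-w\rangle+\|B(u)-B(w)\|_{L_2}^2&\leq C\|u-w\|_2^2,\\
2\langle A(u),u\rangle+\|B(u)\|_{L_2}^2&\leq k+C\|u\|_2^2-C^{-1}\|u\|_V^p,\\
\|A(u)\|_{V^*}^{p'}&\leq k+C\|u\|_V^p .
\end{align*}
Then for each initial value in $L^2(\Omega,\F_0;H)$ the equation $\dd u=A(u)\dt+B(u)\dW$ has a unique solution $u\in\X$, and
$$\dd\|u\|_2^2=\big(2\langle A(u),u\rangle+\|B(u)\|_{L_2}^2\big)\dt+2(u,B(u)\dW).$$
\end{theorem}

When we apply this theorem, noise coefficients are composed with $P$, which does not affect \eqref{weak}. For the coercivity we use $\|u\|_V^p\leq c(1+\|u\|_2^2+\|\ep(u)\|_p^p)$, valid for all $p>1$.

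Let $v_0$ and $f$ be as in Definition \ref{def} (b). With $\theta(s):=\min\{1,(2-s)_+\}$ we regularize the convective term and the force by
\begin{align*}
K_m(v)&:=\theta\big(\|v\|_2/m\big)\,\kappa_{1/m}*\big((\kappa_{1/m}*v)\otimes(\kappa_{1/m}*v)\big),\\
f_m(t)&:=f(t)\mathbf 1_{\{\|f(t)\|_2\leq m\}}.
\end{align*}

\begin{lemma}\label{lem:appr}
Let $1<p<\infty$. There is a unique $v_m\in\X$ with $v_m(0)=v_0$ and
\begin{equation}\label{appr}
\dd v_m=\big(\Div(S(\ep(v_m))-K_m(v_m))+f_m\big)\dt+\Phi(v_m)\dW .
\end{equation}
It satisfies \eqref{energy} with $f_m$ in place of $f$, with equality and for all $s\leq t$. It satisfies \eqref{bound} uniformly in $m$. The same is true if the term $K_m$ is omitted.
\end{lemma}

\begin{proof}
The map $v\mapsto\Div K_m(v)$ is bounded and Lipschitz continuous from $H$ to $L^2(G)$. For $v\in V$ the field $w=\kappa_{1/m}*v$ is smooth, solenoidal and compactly supported in $\R^d$. Hence $(K_m(v),\nabla v)$, a multiple of $\int_{\R^d}w\otimes w:\nabla w\dx$, vanishes. By \eqref{S1}, \eqref{S2} and \eqref{noise}, Theorem \ref{thm:KR} applies and gives the solution and the energy identity. The Burkholder--Davis--Gundy inequality yields
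$$\E\sup_{s\leq t}\Big|\int_0^s(v_m,\Phi(v_m)\dW)\Big|\leq\tfrac18\,\E\sup_{s\leq t}\|v_m\|_2^2+c\,\E\int_0^t(1+\|v_m\|_2^2)\ds .$$
Now \eqref{bound} follows from the energy identity, \eqref{S2}, Korn's inequality and Gronwall's lemma.
\end{proof}

The next lemma reduces the identification of the stress to a deterministic question. Subtracting an auxiliary process to remove the noise is a classical device (cf.\ \cite{BT}). Here we solve a $p$-Laplace type system, so that the process is controlled in $L^p(0,T;W^{1,p}_0(G))$ although the noise has no spatial regularity.

\begin{lemma}\label{lem:remove}
Let $W_m$ and $W$ be cylindrical Wiener processes on one probability space, each with its own filtration. Let $\Psi_m,\Psi\in L^2(\Omega\times(0,T);L_2(U,H))$ be progressively measurable for the respective filtrations. Assume that $W_m\to W$ in $C([0,T])^\N$ and $\Psi_m\to\Psi$ in $L^2(0,T;L_2(U,H))$ in probability. Then there are random fields with
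$$z_m\to0\text{ in }L^p(0,T;W^{1,p}_{0,\Div}(G)),\qquad Z_m\to0\text{ in }L^{p'}(Q)$$
in probability such that, almost surely and for all $t$,
\begin{equation}\label{remove}
\int_0^t\Psi_m\dW_m-\int_0^t\Psi\dW\simeq z_m(t)-\int_0^t\Div Z_m\ds .
\end{equation}
\end{lemma}

\begin{proof}
For a square integrable, progressively measurable $\Xi$ with values in $L_2(U,H)$, Theorem \ref{thm:KR} gives a solution $z=z[\Xi,W]$ of
$$\dd z=\Div Z\dt+\Xi\dW,\qquad Z=Z[\Xi,W]:=|\nabla z|^{p-2}\nabla z,\qquad z(0)=0 .$$
Let $\alpha,\delta>0$ and $\tau:=T\wedge\inf\{t:\int_0^t\|\Xi\|_{L_2}^2\ds>\delta\}$. It\^o's formula shows $\E\int_0^\tau\|\nabla z\|_p^p\dt\leq\delta$. Consequently
\begin{equation}\label{zprob}
\p\Big(\int_Q|\nabla z|^p\dxt>\alpha\Big)\leq\frac\delta\alpha+\p\Big(\int_0^T\|\Xi\|_{L_2}^2\dt>\delta\Big).
\end{equation}
Note also that $|Z|^{p'}=|\nabla z|^p$. Call the two integrals on the left of \eqref{remove} $M_m$ and $M$, let $\Pi_N^\perp:=P-\Pi_N$, and set
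\begin{align*}
z_{m,N}&:=\Pi_N(M_m-M)+z[\Pi_N^\perp\Psi_m,W_m]-z[\Pi_N^\perp\Psi,W],\\
Z_{m,N}&:=Z[\Pi_N^\perp\Psi_m,W_m]-Z[\Pi_N^\perp\Psi,W].
\end{align*}
Each auxiliary equation is solved in its own filtration. For every $N$ this pair satisfies \eqref{remove}. For fixed $N$, Lemma \ref{lem:int} shows that $\Pi_N(M_m-M)\to0$ in $C([0,T];V)$ in probability. In the norm of $L^2(0,T;L_2(U,H))$ we have $\|\Pi_N^\perp\Psi_m\|\leq\|\Psi_m-\Psi\|+\|\Pi_N^\perp\Psi\|$, and the last term tends to zero a.s.\ as $N\to\infty$. Hence \eqref{zprob} gives
$$\lim_{N\to\infty}\limsup_{m\to\infty}\E\min\big\{1,\|\nabla z_{m,N}\|_{L^p(Q)}+\|Z_{m,N}\|_{L^{p'}(Q)}\big\}=0 .$$
It remains to let $N=N(m)$ tend to infinity sufficiently slowly.
\end{proof}

For Section 6 we need a stability property.

\begin{lemma}\label{lem:stab}
Let $1<p\leq2$ and let $(a_n)$ be bounded in $\X$. Let $r_n$, $h_n$, $\Psi_n$ be progressively measurable, with $h_n\in L^\infty(\Omega\times(0,T);L^2(G))$ for each $n$. Assume
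\begin{gather*}
r_n\to0\text{ in }L^{p'}(\Omega\times Q;\Sym),\qquad h_n\to0\text{ in }L^2(\Omega\times Q),\\
\Psi_n\to0\text{ in }L^2(\Omega\times(0,T);L_2(U,L^2(G))).
\end{gather*}
Then the equation
\begin{equation}\label{stab}
\begin{aligned}
\dd u_n={}&\Big(\Div\big(S(\ep(a_n+u_n))-S(\ep(a_n))+r_n\big)+h_n\Big)\dt\\
&+\big(\Phi(a_n+u_n)-\Phi(a_n)+\Psi_n\big)\dW
\end{aligned}
\end{equation}
has a unique solution $u_n\in\X$ with $u_n(0)=0$, and $u_n\to0$ in $\X$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:KR} applies by \eqref{S1}, \eqref{S2} and \eqref{noise}. Let $\mathcal D_n:=(S(\ep(a_n+u_n))-S(\ep(a_n))):\ep(u_n)\geq0$. It\^o's formula, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give
$$\E\sup_t\|u_n\|_2^2+\E\int_Q\mathcal D_n\leq c\,\E\int_Q|r_n||\ep(u_n)|+c\,\E\int_0^T\big(\|h_n\|_2^2+\|\Psi_n\|_{L_2}^2\big)\dt .$$
By \eqref{S2} and Young's inequality, $\ep(u_n)$ is bounded in $L^p(\Omega\times Q)$. So the right-hand side tends to zero. Finally \eqref{S1} and H\"older's inequality imply
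$$\E\int_Q|\ep(u_n)|^p\leq c\Big(\E\int_Q\mathcal D_n\Big)^{\frac p2}\Big(\E\int_Q\big(1+|\ep(a_n)|+|\ep(u_n)|\big)^p\Big)^{1-\frac p2}\to0,$$
and we conclude with Korn's inequality.
\end{proof}

\begin{corollary}\label{cor:stokes}
Let $1<p\leq2$. There is $v\in\X$ satisfying \eqref{bound}, $v(0)=v_0$ and
$$\dd v=\big(\Div S(\ep(v))+f\big)\dt+\Phi(v)\dW .$$
\end{corollary}

\begin{proof}
Let $v_m$ solve \eqref{appr} without $K_m$. The difference $v_m-v_k$ solves \eqref{stab} with $a=v_k$, $h=f_m-f_k$, $r=0$ and $\Psi=0$. By Lemma \ref{lem:stab}, $(v_m)$ is a Cauchy sequence in $\X$. Its limit is the required solution.
\end{proof}

\section{Non-stationary flows for $p>\frac{2d}{d+2}$}

Here we prove Theorem \ref{thm:main} a). The first two steps are the usual stochastic compactness method (cf.\ \cite{FG,Br}). In the third we fix $\omega$ and apply Corollary \ref{cor:dc}.

\medskip\noindent\textbf{Step 1: a priori estimates and tightness}

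\noindent Take a stochastic basis which carries $W$ and $\F_0$-measurable random variables $v_0\in H$, $f\in L^2(Q)$ with laws $\Lambda_0$, $\Lambda_f$. Let $v_m$ be given by Lemma \ref{lem:appr}. Let $\mathcal Z$ be the space of all $v\in L^2(0,T;H)$ whose coordinates $(v,\psi_j)$ are continuous on $[0,T]$. It is a closed subspace of $L^2(0,T;H)\times C([0,T])^\N$, hence Polish. We claim that the laws of $v_m$ are tight on $\mathcal Z$.

Let $\eta>0$ and $\nu:=\min\{\frac1p,\frac18\}$. By \eqref{bound} there is $R$ such that, for every $m$, the event
$$\sup_t\|v_m(t)\|_2+\|v_m\|_{L^p(0,T;V)}+\|f\|_{L^2(Q)}\leq R$$
has probability at least $1-\eta$. On this event the drift part of $(v_m,\psi_j)$ is bounded in $C^\nu([0,T])$ by a constant $C(R,j)$, because $\|K_m(v_m)\|_1\leq\|v_m\|_2^2$. Stop the martingale part when $\|v_m\|_2$ exceeds $R$. Its increments then have fourth moments at most $C(R)|t-s|^2$. By Kolmogorov's criterion the expectation of its $C^\nu$-norm is bounded uniformly in $m$. So there are numbers $R_j$ such that, with probability at least $1-2\eta$, $v_m$ lies in
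$$\big\{v:\ \|v\|_{L^\infty(0,T;H)}+\|v\|_{L^p(0,T;V)}\leq R,\quad\|(v,\psi_j)\|_{C^\nu}\leq R_j\text{ for all }j\big\}.$$
Since $p>p_*$, the embedding $V\subset H$ is compact. Thus $\|u-\Pi_Nu\|_2\leq\delta_N\|u\|_V$ with $\delta_N\to0$. On the above set, $v-\Pi_Nv$ therefore tends to zero uniformly in $L^p(0,T;H)$, and by the $L^\infty$-bound also in $L^2(0,T;H)$. Together with the Arzel\`a--Ascoli theorem this shows that the set is relatively compact in $\mathcal Z$.

\medskip\noindent\textbf{Step 2: change of the probability space}

\noindent We apply the theorems of Prokhorov and Skorokhod to $(v_m,W,v_0,f)$. Along a subsequence we obtain, on a new complete probability space, random variables with the same laws such that
\begin{equation}\label{sko}
(v_m,W_m,v_0^m,f^m)\to(v,W,v_0,f)\quad\text{a.s. in }\mathcal Z\times C([0,T])^\N\times H\times L^2(Q).
\end{equation}
From now on all symbols refer to the new space, and $f_m$ is the truncation of $f^m$ at level $m$. The functions $t\mapsto\|f^m(t)\|_2^2$ are a.s.\ equi-integrable, so $f_m\to f$ in $L^2(Q)$ a.s. The laws of $v_0$ and $f$ are $\Lambda_0$ and $\Lambda_f$.

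Let $(\F_t)$ be the usual augmentation of the filtration generated by $(v_0,f,v|_{[0,t]},W|_{[0,t]})$, and define $(\F_t^m)$ in the same way from the $m$-th quadruple. Independence of these variables from the increments of the Wiener process after time $t$ is a property of the joint law. It is preserved under convergence in law and, by continuity of the paths, under the augmentation. Hence $W_m$ and $W$ are cylindrical Wiener processes for $(\F^m_t)$ and $(\F_t)$, respectively.

The set $C([0,T];H)\cap L^p(0,T;V)$ is Borel in $\mathcal Z$, so it contains almost every path of $v_m$. The stochastic integrals in \eqref{appr} and in the energy identity have continuous adapted integrands, and are thus limits in probability of Riemann sums. By equality of laws, the equation, the energy identity and the bound from Lemma \ref{lem:appr} therefore hold for $(v_m,W_m,v_0^m,f_m)$. Fatou's lemma gives
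\begin{equation}\label{fatou}
\E\Big[\liminf_m\Big(\sup_t\|v_m(t)\|_2^2+\int_Q|\nabla v_m|^p\dxt\Big)\Big]\leq c\,\mathcal E .
\end{equation}
By lower semicontinuity, $v$ has paths in $L^p(0,T;V)$ and satisfies \eqref{bound}. Its paths are bounded in $H$ and have continuous coordinates, so they are weakly continuous. In particular $v$ is progressively measurable.

By \eqref{sko}, $P\Phi(v_m)\to P\Phi(v)$ in $L^2(0,T;L_2(U,H))$ a.s. Moreover
$$\big\|(v_m,\Phi(v_m)\,\cdot\,)-(v,\Phi(v)\,\cdot\,)\big\|_{L_2(U,\R)}\leq c\,(1+\|v_m\|_2+\|v\|_2)\|v_m-v\|_2,$$
which tends to zero in $L^2(0,T)$ in probability. We apply Lemma \ref{lem:int}, and Lemma \ref{lem:remove} with $\Psi_m=P\Phi(v_m)$ and $\Psi=P\Phi(v)$. After passing to a subsequence, for which \eqref{fatou} holds as well, we have almost surely
\begin{equation}\label{conv}
\begin{aligned}
\int_0^\cdot P\Phi(v_m)\dW_m&\to\int_0^\cdot P\Phi(v)\dW&&\text{in }C([0,T];H),\\
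\int_0^\cdot(v_m,\Phi(v_m)\dW_m)&\to\int_0^\cdot(v,\Phi(v)\dW)&&\text{in }C([0,T]),\\
(z_m,Z_m)&\to0&&\text{in }L^p(0,T;W^{1,p}_{0,\Div}(G))\times L^{p'}(Q).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3: pathwise identification of the stress}

\noindent Fix $\omega$ such that \eqref{appr}, the energy identities, \eqref{remove}, \eqref{sko} and \eqref{conv} hold and the lower limit in \eqref{fatou} is finite. Almost every $\omega$ qualifies. We now choose subsequences which depend on $\omega$. This is harmless, since the statements to be proved involve only $v$, $v_0$, $f$ and the two limit integrals in \eqref{conv}, which are already defined.

Along a subsequence, $v_m$ is bounded in $L^\infty(0,T;H)\cap L^p(0,T;V)$, $v_m\rightharpoonup v$ in $L^p(0,T;V)$, and $S(\ep(v_m))\rightharpoonup\tilde S$ in $L^{p'}(Q)$. Also $v_m(t)\rightharpoonup v(t)$ in $H$ for every $t$. By the Gagliardo--Nirenberg inequality $v_m$ is bounded in $L^{r_0}(Q)$, where $r_0=p\frac{d+2}d>\max\{2,p\}$. Hence $v_m\to v$ in $L^r(Q)$ for all $r<r_0$. The cut-off in $K_m(v_m)$ equals one for large $m$. So $K_m(v_m)\to v\otimes v$ in $L^\sigma(Q)$ for some $1<\sigma\leq\min\{2,p'\}$. Passing to the limit in \eqref{appr} we find, for all $t$,
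\begin{equation}\label{limit}
v(t)\simeq v_0+\int_0^t\big(\Div(\tilde S-v\otimes v)+f\big)\ds+\int_0^tP\Phi(v)\dW .
\end{equation}
Subtract \eqref{limit} from \eqref{appr} and insert \eqref{remove}. The stochastic integrals cancel, and $u_m=v_m-v-z_m$ satisfies \eqref{dceq} with
$$B_m=S(\ep(v_m))-\tilde S,\qquad F_m=v\otimes v-K_m(v_m)+\A(f_m-f)-Z_m .$$
Since $F_m\to0$ in $L^\sigma(Q)$, Corollary \ref{cor:dc} gives $\tilde S=S(\ep(v))$. Thus \eqref{limit} is the equation required in Definition \ref{def}.

Along a further subsequence, $\ep(v_m)\to\ep(v)$ a.e.\ in $Q$ and $v_m(s)\to v(s)$ in $H$ for a.e.\ $s$. The latter also holds for $s=0$, by \eqref{sko}. For such $s$ and any $t\geq s$, the right-hand side of the energy identity for $v_m$ converges to the right-hand side of \eqref{energy}. On the left-hand side we use weak lower semicontinuity of the norm and Fatou's lemma. This proves \eqref{energy} and Theorem \ref{thm:main} a).\qed

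\section{Non-stationary flows for $p\leq\frac{2d}{d+2}$}

Here we prove Theorem \ref{thm:main} b). Thus $1<p\leq p_*<2$, which forces $d\geq3$. The stochastic basis, $W$, $v_0$ and $f$ are given. We consider the equation with an error stress and halve the error repeatedly.

The idea of cancelling the error only on time average, by one concentrated moving vortex, is due to Bru\`e, Colombo and Kumar \cite{BCK}. Temporal correctors of the kind we use appear in \cite{CL}. Nguyen and Wang \cite{NW} adapted the construction of \cite{BCK} to the periodic three-dimensional Navier--Stokes equations. They use that rescaling one vortex preserves both $\|w\|_2$ and $\|\nabla w\|_{6/5}$, and the same invariance gives us the endpoint $p=p_*$. Instead of an exact vortex we use a slender body translating along its axis, a relative of the jets of \cite{BCV}. Probabilistically strong solutions were obtained by convex integration in \cite{HZZ}, and iteration in norms which contain an expectation was used in \cite{CDZ}.

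\medskip\noindent\textbf{Step 1: a deterministic building block}

\begin{lemma}\label{lem:block}
Let $R\in L^1(G;\Sym)$ and $t_0<t_1$. There is a compact set $G'\subset G$ such that for all large $n\in\N$ the following holds. There are $E_n\in C([t_0,t_1];L^1(G;\Sym))$ and a smooth solenoidal field $w_n$ on $[t_0,t_1]\times\R^d$, supported in $[t_0,t_1]\times G'$, with $w_n(t_0)=w_n(t_1)=0$ and
\begin{equation}\label{block0}
\partial_tw_n+\Div(w_n\otimes w_n+R)\simeq\Div E_n .
\end{equation}
At every time they satisfy
\begin{gather}
\|E_n\|_1\leq\tfrac18\|R\|_1,\qquad\|w_n\|_2+\|\nabla w_n\|_{p_*}\leq c(d)\|R\|_1^{1/2},\label{block1}\\
\|w_n\|_q+n^{-\frac2d}\|\nabla w_n\|_q+n^{-1-\frac2d}\|\partial_tw_n\|_q\leq C_q\,n^{1-\frac2q},\qquad1<q\leq2,\label{block2}
\end{gather}
where $C_q$ does not depend on $n$.
\end{lemma}

\begin{proof}
We may assume $t_0=0$ and $R\neq0$. Fix once and for all $\gamma\in C^\infty([0,1])$ with $\gamma(0)=0$, $\gamma'\in C_0^\infty(0,1)$ and $\int_0^1\gamma'^2=1$. Then $|\gamma|\leq1$. A number $\eta\in(0,1)$, depending only on $d$, will be chosen below. Until then $c$ denotes constants which depend only on $d$, and not on $\eta$.

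\emph{The profile.} There is $\chi\in C_0^\infty(\R^d)$, depending only on $d$ and $\eta$, with
\begin{equation}\label{chi}
0\leq\chi\leq1,\qquad\int\chi=1,\qquad\int(\chi-\chi^2)\leq\eta,\qquad\|\nabla\Delta^{-1}\partial_1\chi\|_2\leq\eta .
\end{equation}
Indeed, a slightly mollified indicator function $\chi_0$ of the unit cube has the first three properties. They are shared by $\chi(x_1,x')=\chi_0(M^{1-d}x_1,Mx')$ for all $M>0$. By Plancherel's theorem and dominated convergence,
$$\|\nabla\Delta^{-1}\partial_1\chi\|_2^2=\int\frac{y_1^2}{y_1^2+M^{2d}|y'|^2}\,|\hat\chi_0(y)|^2\,\dd y\to0\qquad(M\to\infty).$$

\emph{Decomposition of the stress.} The field $R^+:=|R|I-R$ is positive semidefinite, and $\Div R\simeq-\Div R^+$. For $\ell>0$ and a unit vector $\xi$ put
$$k_{\ell,\xi}(x):=\int_0^1\gamma'(s)^2\,\kappa_{\eta\ell}\big(x-\ell\gamma(s)\xi\big)\ds .$$
This is a smooth probability density supported in $B_{2\ell}$. By the spectral theorem, $R^+$ is an $L^1$-limit of finite sums of terms $\alpha\mathbf 1_D\,\xi\otimes\xi$ with $\alpha>0$ and cubes $D\Subset G$. We have $\mathbf 1_D*k_{\ell,\xi}\to\mathbf 1_D$ in $L^1$ as $\ell\to0$. Each such convolution is an $L^1$-limit of Riemann sums of translates of $k_{\ell,\xi}$. We can make all weights rational, and then equal by repeating terms. So we find $\ell,b>0$, $J\in\N$, unit vectors $\xi_j$ and points $x_j$ with $\overline{B_{3\ell}(x_j)}\subset G$ such that
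\begin{equation}\label{Kbar}
\overline K:=\frac bJ\sum_{j=1}^Jk_{\ell,\xi_j}(\cdot-x_j)\,\xi_j\otimes\xi_j\qquad\text{satisfies}\qquad\|\overline K-R^+\|_1\leq\eta\|R\|_1 .
\end{equation}
In particular $b=\int\operatorname{tr}\overline K\dx\leq c\|R\|_1$. We set $\rho:=\eta\ell$.

\emph{The moving body.} Define a time $\tau$ and a length $\lambda$ by
$$\tau:=\frac{t_1}{Jn},\qquad\lambda^d:=\frac{b\tau^2}{\ell^2}.$$
Thus $\lambda$ is a constant multiple of $n^{-2/d}$. Write $t/\tau=iJ+j-1+s$ with an integer $i\geq0$, $j\in\{1,\dots,J\}$ and $s\in[0,1)$. Let $O_j$ be a rotation which maps $\xi_j$ to the first coordinate vector. Put
\begin{gather*}
Y(t):=x_j+\ell\gamma(s)\xi_j,\qquad\chi_n(t,x):=\chi\big(O_j(x-Y(t))/\lambda\big),\\
u:=\dot Y\chi_n,\qquad K:=\dot Y\otimes\dot Y\chi_n,\qquad F:=\ddot Y\chi_n,\qquad K_0:=\lambda^d\,\dot Y\otimes\dot Y\,\kappa_\rho(\cdot-Y).
\end{gather*}
The last four fields vanish near the multiples of $\tau$, so they are smooth. Direct computation gives
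\begin{equation}\label{newton}
\partial_tu+\Div K=F,\qquad\lambda^d|\dot Y|^2=b\,\gamma'(s)^2,\qquad\lambda^d|\ddot Y|=\frac b\ell\,|\gamma''(s)| .
\end{equation}
As a function of $(t/\tau,x)$, the field $K_0$ does not depend on $n$. It is $J$-periodic in the first variable, with mean $\overline K$. Hence $\Div(K_0(t)-\overline K)$ stays in a compact subset of $L^2(G)$ which does not depend on $n$. By \eqref{anti} we can fix $N$, independently of $n$, such that
\begin{equation}\label{E0}
E^0:=\A(P-\Pi_N)\Div(K_0-\overline K)\qquad\text{satisfies}\qquad\sup_t\|E^0\|_1\leq\eta\|R\|_1 .
\end{equation}
We define
$$w_n:=\LL_\rho u+w^c,\qquad w^c(t):=-\int_0^t\Pi_N\Div\big(K_0(t')-\overline K\big)\,\dd t' .$$
By periodicity, $w^c(0)=w^c(t_1)=0$ and
\begin{equation}\label{wc}
\|w^c\|_\infty+\|\nabla w^c\|_\infty\leq C/n,\qquad\|\partial_tw^c\|_\infty\leq C .
\end{equation}
The field $w_n$ is solenoidal and vanishes at $t=0$ and $t=t_1$. For large $n$ it is supported in the union $G'$ of the balls $\overline{B_{3\ell}(x_j)}$ and the supports of $\psi_1,\dots,\psi_N$.

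\emph{The error.} By \eqref{L1}, \eqref{newton} and \eqref{anti},
$$\partial_t\LL_\rho u\simeq\Div\big(2\ep(\Gamma_\rho*F)-K+\kappa_\rho*K\big),\qquad\partial_tw^c\simeq\Div\big(E^0-K_0+\overline K\big).$$
So \eqref{block0} holds with
\begin{align*}
E_n:={}&(w_n\otimes w_n-u\otimes u)+(u\otimes u-K)+2\ep(\Gamma_\rho*F)\\
&+(\kappa_\rho*K-K_0)+E^0+(\overline K-R^+).
\end{align*}
In what follows $o(1)$ refers to $n\to\infty$ and is uniform in $t$. From \eqref{chi} and \eqref{newton}, and since $\dot Y$ is parallel to $\xi_j$, we get
$$\|u\|_2\leq c\sqrt b,\qquad\|u\|_1=o(1),\qquad\|\nabla\Delta^{-1}\Div u\|_2\leq c\eta\sqrt b .$$
Thus $\|w_n-u\|_2\leq c\eta\sqrt b+o(1)$ by \eqref{L2} and \eqref{wc}. The first term of $E_n$ therefore has $L^1$-norm at most $c\eta b+o(1)$. Next,
$$\|u\otimes u-K\|_1=\lambda^d|\dot Y|^2\int(\chi-\chi^2)\leq c\eta b,\qquad\|\ep(\Gamma_\rho*F)\|_1\leq c\rho\|F\|_1\leq c\eta b .$$
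Finally $\|\kappa_\rho*K-K_0\|_1=o(1)$, because $\lambda^{-d}\chi_n$ is a probability density supported within distance $C\lambda$ of $Y$. With \eqref{Kbar} and \eqref{E0} we arrive at
$$\|E_n\|_1\leq c\eta\|R\|_1+o(1).$$
We now fix $\eta=\eta(d)$ such that $c\eta\leq\frac1{16}$. This gives the bound for $E_n$, and $\chi$ now depends only on $d$.

\emph{The size of $w_n$.} Since $\frac d{p_*}-1=\frac d2$,
$$\|\nabla u\|_{p_*}=|\dot Y|\lambda^{d/2}\|\nabla\chi\|_{p_*}\leq c(d)\sqrt b .$$
The boundedness of $\LL_\rho$ and \eqref{wc} now give the rest of \eqref{block1}. Moreover $|\dot Y|\leq Cn$, $|\ddot Y|\leq Cn^2$, $\lambda^{-1}\leq Cn^{2/d}$, and the support of $u(t)$ has measure at most $Cn^{-2}$. So $u$, and with it $\LL_\rho u$, satisfies \eqref{block2}. By \eqref{wc} the same is true for $w^c$.
\end{proof}

\medskip\noindent\textbf{Step 2: reduction of the error}

\noindent Let $\mathcal R$ be the space of adapted processes $R$ on $[0,T)$ with values in $L^1(G;\Sym)$ which have two properties. First, $\|R\|_{\mathcal R}:=\E\sup_t\|R(t)\|_1<\infty$. Second, there is a finite deterministic partition of $[0,T)$, depending on $R$, into intervals $[t_i,t_{i+1})$ on each of which almost all paths are uniformly continuous. We call $(v,R)\in\X\times\mathcal R$ a \emph{relaxed solution} if $v(0)=v_0$ and
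\begin{equation}\label{relax}
\dd v=\big(\Div(S(\ep(v))-v\otimes v+R)+f\big)\dt+\Phi(v)\dW .
\end{equation}
No further regularity of $v$ is required.

\begin{proposition}\label{prop:it}
There is $c_0=c_0(d,p,G,T)$ with the following property. Let $\delta,\nu>0$ and let $(v,R)$ be a relaxed solution with $\|R\|_{\mathcal R}\leq\delta$. Then there is a relaxed solution $(\tilde v,\tilde R)$ with
$$\|\tilde R\|_{\mathcal R}\leq\tfrac12\delta,\qquad\|\tilde v-v\|_\X\leq c_0\sqrt\delta,\qquad\|\tilde v-v\|_{L^1(\Omega\times Q)}\leq\nu .$$
\end{proposition}

\begin{proof}
We shall take $\tilde v=v+w_n+y_n+u_n$ for large $n$. Constants $C$ do not depend on $n$.

\emph{The principal part $w_n$.} Refine the partition of $R$, freeze $R$ at the left endpoints $t_i$, and approximate each $R(t_i)$ by a simple random variable. By dominated convergence this gives $\overline R\in\mathcal R$ with $\|R-\overline R\|_{\mathcal R}\leq\delta/8$. On each $[t_i,t_{i+1})$ it equals an $\F_{t_i}$-measurable random variable $R_i$ with finitely many values.

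Apply Lemma \ref{lem:block} on $[t_i,t_{i+1}]$ to each of these values, and use the resulting fields on the event where $R_i$ takes that value. This defines adapted processes $w_n\in\X$ and $E_n\in\mathcal R$ with $w_n(0)=0$ and
\begin{equation}\label{wn}
\dd w_n=\Div(E_n-w_n\otimes w_n-\overline R)\dt,\qquad\|E_n\|_{\mathcal R}\leq\tfrac9{64}\delta,\qquad\|w_n\|_\X\leq c\sqrt\delta .
\end{equation}
For the last bound we used \eqref{block1}, $p\leq p_*<2$, and the inequalities of H\"older and Jensen. The process $w_n$ has finitely many paths, and their number is bounded independently of $n$. They are Lipschitz in time, supported in a fixed compact set $G'\subset G$, and satisfy \eqref{block2}. Taking $1<q<p_*$ there, we see that
\begin{equation}\label{small}
\sup_{\omega,t}\big(\|w_n\|_1+\|\nabla w_n\|_1\big)\to0,\qquad\sup_{\omega,t}\|w_n\|_2\leq C .
\end{equation}

\emph{The noise corrector $y_n$.} Adding $w_n$ changes the noise coefficient by an amount which is not small in $L_2(U,L^2(G))$. We shall see that the change is essentially the operator $B_n$ given by
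$$B_ne_k:=g_k(w_n)-g_k(0).$$
These functions are supported in $G'$, and by \eqref{noise}
\begin{equation}\label{Bn}
\sum_k|B_ne_k|^2\leq L|w_n|^2,\qquad\sum_k|\nabla B_ne_k|^2\leq L|\nabla w_n|^2 .
\end{equation}
With $\mu:=n^{1+2/d}$ we set
$$M_n(t):=\int_0^tB_n\dW,\qquad X_n(t):=\int_0^te^{-\mu(t-s)}B_n(s)\dW(s).$$
Both are continuous processes in $W^{1,2}(\R^d)$ which are supported in $G'$. It\^o's isometry and \eqref{block2} with $q=2$ give
\begin{equation}\label{OU1}
\sup_t\E\|\nabla X_n(t)\|_2^2\leq C\mu^{-1}n^{4/d}=Cn^{\frac2d-1}\to0,
\end{equation}
because $d\geq3$. We claim that for $1<q\leq2\leq r<\infty$
\begin{equation}\label{OU2}
\Big(\E\sup_t\|X_n(t)\|_q^r\Big)^{1/r}\leq C\mu^{\frac1r-\frac12}\,n^{1-\frac2q}.
\end{equation}
To see this, cover $[0,T]$ by the intervals $I_l=[l/\mu,(l+1)/\mu]\cap[0,T]$, of which there are at most $\mu T+1$. Let $\overline w_l(x)$ be the maximum of $|w_n(t,x)|$ over $t\in I_l$ and over all paths. For each path we have
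$$\sup_{t\in I_l}|w_n(t,x)|\leq|w_n(l/\mu,x)|+\int_{I_l}|\partial_tw_n(t,x)|\dt .$$
So $\|\overline w_l\|_q\leq Cn^{1-2/q}$ by \eqref{block2} and the choice of $\mu$. For a.e.\ $x$, the process $M_n(t,x)=\sum_k\int_0^tB_ne_k(x)\,\dd\beta_k$ is a martingale whose quadratic variation on $I_l$ is at most $L\mu^{-1}\overline w_l(x)^2$. Let $\Theta_l:=\sup_{t\in I_l}\|M_n(t)-M_n(l/\mu)\|_q$. Minkowski's inequality (recall $r\geq q$) and the Burkholder--Davis--Gundy inequality give
$$\|\Theta_l\|_{L^r(\Omega)}\leq\Big\|\,\big\|\sup_{t\in I_l}|M_n(t,x)-M_n(l/\mu,x)|\,\big\|_{L^r(\Omega)}\Big\|_{L^q(\dd x)}\leq C\mu^{-\frac12}n^{1-\frac2q}.$$
Summing the $r$-th powers over $l$ shows that the $L^r(\Omega)$-norm of $\Theta:=\max_l\Theta_l$ is bounded by the right-hand side of \eqref{OU2}. Integration by parts gives
$$X_n(t)=e^{-\mu t}M_n(t)+\mu\int_0^te^{-\mu(t-s)}\big(M_n(t)-M_n(s)\big)\ds .$$
Since $\|M_n(t)-M_n(s)\|_q\leq(3+\mu(t-s))\Theta$, we get $\sup_t\|X_n(t)\|_q\leq c\,\Theta$. This proves \eqref{OU2}.

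Fix $0<\rho<\dist(G',\partial G)$ and put $y_n:=\LL_\rho X_n$. This field is solenoidal and compactly supported in $G$, so $y_n\in\X$. By \eqref{L1} and \eqref{anti},
\begin{equation}\label{yn}
\dd y_n=-\Div(\mu\A y_n)\dt+(B_n-\kappa_\rho*B_n)\dW,\qquad y_n(0)=0 .
\end{equation}
We claim that
\begin{equation}\label{ysmall}
\|y_n\|_\X\to0,\qquad\|\mu\A y_n\|_{\mathcal R}\to0 .
\end{equation}
The first limit follows from \eqref{OU1} and from \eqref{OU2} with $q=2$, $r=4$. For the second, \eqref{OU2} gives $\|\mu\A y_n\|_{\mathcal R}\leq Cn^\vartheta$ with
$$\vartheta=\Big(1+\frac2d\Big)\Big(\frac12+\frac1r\Big)+1-\frac2q .$$
As $q\downarrow1$ and $r\uparrow\infty$, this exponent tends to $\frac1d-\frac12<0$. So it is negative for a suitable fixed pair $(q,r)$.

\emph{The remainder $u_n$.} The sequence $a_n:=v+w_n+y_n$ is bounded in $\X$. Put
$$r_n:=S(\ep(a_n))-S(\ep(v))-S(\ep(w_n)),\qquad\Psi_n:=\Phi(a_n)-\Phi(v)-B_n+\kappa_\rho*B_n .$$
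We split the nonlinearities in the manner of Brezis and Lieb \cite{BL}. By \eqref{S3} and \eqref{noise} we have pointwise
\begin{align*}
|r_n|^{p'}&\leq c\,|\ep(y_n)|^p+c\min\{|\ep(v)|,|\ep(w_n)|\}^p,\\
|g(a_n)-g(v)-g(w_n)+g(0)|_{\ell^2}^2&\leq c\,|y_n|^2+c\min\{|v|,|w_n|\}^2 .
\end{align*}
The right-hand sides tend to zero in $L^1(\Omega\times Q)$ by \eqref{ysmall}, \eqref{small} and dominated convergence. By \eqref{Bn} and Minkowski's inequality, $\|\kappa_\rho*B_n\|_{L_2}\leq c\|\kappa_\rho\|_2\|w_n\|_1$, which tends to zero uniformly. So Lemma \ref{lem:stab} applies with $h_n=0$. It provides solutions $u_n$ of \eqref{stab} with $u_n\to0$ in $\X$.

\emph{The new error.} Let $v_n:=a_n+u_n$. Adding \eqref{relax}, \eqref{wn}, \eqref{yn} and \eqref{stab} shows that $(v_n,R_n)$ satisfies \eqref{relax} with
$$R_n:=(R-\overline R)+E_n-S(\ep(w_n))-\mu\A y_n+\big(v_n\otimes v_n-v\otimes v-w_n\otimes w_n\big).$$
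All five terms belong to $\mathcal R$, and $v_n(0)=v_0$. The norms of the first two add up to at most $\frac{17}{64}\delta$. The third tends to zero in $\mathcal R$ by \eqref{S3} and \eqref{small}, and the fourth by \eqref{ysmall}. Since $y_n+u_n\to0$ in $\X$, the fifth tends to zero provided $\|v\otimes w_n\|_{\mathcal R}\to0$. For every $M>0$,
$$\|v\otimes w_n\|_1\leq M\|w_n\|_1+\|(|v|-M)_+\|_2\|w_n\|_2 .$$
The paths of $v$ are continuous in $L^2$. Hence $\E\sup_t\|(|v|-M)_+\|_2\to0$ as $M\to\infty$, by Dini's theorem and dominated convergence. Together with \eqref{small} this gives $\|v\otimes w_n\|_{\mathcal R}\to0$.

We have shown that $\limsup_n\|R_n\|_{\mathcal R}\leq\frac{17}{64}\delta$, that $\limsup_n\|v_n-v\|_\X\leq c\sqrt\delta$, and that $v_n\to v$ in $L^1(\Omega\times Q)$. We take $(\tilde v,\tilde R)=(v_n,R_n)$ with $n$ large.
\end{proof}

\medskip\noindent\textbf{Step 3: iteration and passage to the limit}

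\noindent For $\alpha\in[0,1]$ let $v^\alpha$ be given by Corollary \ref{cor:stokes} with the force $f+\alpha\psi_1$. Then $v^\alpha$ and
$$R^\alpha:=v^\alpha\otimes v^\alpha+\alpha\A\psi_1$$
form a relaxed solution, and $\|R^\alpha\|_{\mathcal R}\leq\delta_0:=c\,\mathcal E$. Let $\nu>0$. Starting from $(v^{(0)},R^{(0)})=(v^\alpha,R^\alpha)$, Proposition \ref{prop:it} produces relaxed solutions $(v^{(k)},R^{(k)})$ with
\begin{gather*}
\|R^{(k)}\|_{\mathcal R}\leq2^{-k}\delta_0,\qquad\|v^{(k+1)}-v^{(k)}\|_\X\leq c_0\sqrt{2^{-k}\delta_0},\\
\|v^{(k+1)}-v^{(k)}\|_{L^1(\Omega\times Q)}\leq2^{-k-1}\nu .
\end{gather*}
So $v^{(k)}$ converges in $\X$ to some $v$ with $v(0)=v_0$. It follows that $S(\ep(v^{(k)}))\to S(\ep(v))$ in $L^{p'}(\Omega\times Q)$ and $v^{(k)}\otimes v^{(k)}\to v\otimes v$ in $L^1(\Omega\times Q)$. The stochastic integrals converge by \eqref{noise} and It\^o's isometry. Passing to the limit in \eqref{relax} shows that $v$ solves \eqref{spde} on the given stochastic basis. Its paths lie in $C([0,T];H)$. Since $\|v-v^\alpha\|_\X\leq c\sqrt{\mathcal E}$, $p<2$ and $\mathcal E\geq1$, it satisfies \eqref{bound} with a constant independent of $\alpha$ and $\nu$.

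Finally, $\|v-v^\alpha\|_{L^1(\Omega\times Q)}\leq\nu$, and $\nu$ was arbitrary. Thus every $v^\alpha$ lies in the $L^1(\Omega\times Q)$-closure of the set of solutions just constructed. The processes $v^\alpha$ are pairwise different, because they solve the same equation with forces that differ by nonzero multiples of $\psi_1$. Hence that set is infinite. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Appendix: convergence of stochastic integrals}

The following fact is well known; compare \cite[Lemma 2.1]{DGT}. We include a proof because we need the convergence to be uniform in time.

\begin{lemma}\label{lem:int}
Let $E$ be a separable Hilbert space. Let $W_m$ and $W$ be cylindrical Wiener processes on one probability space, each with its own filtration, and let $\Psi_m$, $\Psi$ be progressively measurable for the respective filtrations. If $W_m\to W$ in $C([0,T])^\N$ and $\Psi_m\to\Psi$ in $L^2(0,T;L_2(U,E))$ in probability, then
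$$\int_0^\cdot\Psi_m\dW_m\to\int_0^\cdot\Psi\dW\quad\text{in }C([0,T];E)\text{ in probability.}$$
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $N$ equal intervals. Let $T_N\Psi$ be zero on the first one. On each of the others let it be the mean of $\Psi$ over the preceding interval, composed with the projection of $U$ onto $\mathrm{span}\{e_1,\dots,e_N\}$. The operators $T_N$ preserve progressive measurability. They are contractions on $L^2(0,T;L_2(U,E))$ and converge strongly to the identity.

For fixed $N$ the integral $\int_0^\cdot T_N\Psi_m\dW_m$ is a finite sum, so it converges to $\int_0^\cdot T_N\Psi\dW$ uniformly in probability. For the remainders we use
$$\|\Psi_m-T_N\Psi_m\|\leq2\|\Psi_m-\Psi\|+\|\Psi-T_N\Psi\|$$
together with the inequality
$$\p\Big(\sup_t\Big\|\int_0^t\Xi\dW\Big\|_E>\alpha\Big)\leq\frac{\delta}{\alpha^2}+\p\Big(\int_0^T\|\Xi\|_{L_2}^2\dt>\delta\Big),$$
which follows from Doob's inequality by stopping. The claim follows on letting first $m\to\infty$, then $N\to\infty$ and finally $\delta\to0$.
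\end{proof}

\end{document}
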